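# A short proof of the lower-order-term theorem for the moment polynomials of the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrey, Farmer, Keating, Rubinstein and Snaith expressed the coefficients of their moment polynomial for $\zeta$ through certain sums $N_k(\alpha;\beta)$ of $2k\times 2k$ determinants, and proved that these sums are polynomials in $k$. Their proof uses factorial Schur functions, and a later one by Dehaye uses Frobenius–Schur functions. We prove the full theorem from two elementary facts: the exponents in a monomial of an antisymmetric polynomial are distinct, and a derivative has no residue.

## 1. The theorem

Let $k\ge1$ be an integer. Write $z=(z_1,\dots,z_{2k})=(x_1,\dots,x_k,y_1,\dots,y_k)$ and
$$X_n=\sum_i x_i^n,\qquad Y_n=\sum_i y_i^n,\qquad Z_n=X_n+Y_n\qquad(n\ge0).$$
In particular $X_0=Y_0=k$. Let $\Delta(z)=\prod_{i<j}(z_j-z_i)=\det(z_i^{j-1})$, and define $\Delta(x)$ and $\Delta(y)$ likewise. Put
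$$A_k(z)=\prod_p\Big(J_p(z)\prod_{i,j=1}^k(1-p^{-1-x_i+y_j})\Big),$$
$$J_p(z)=\int_0^1\prod_{j=1}^k\big(1-e^{2\pi i\theta}p^{-1/2-x_j}\big)^{-1}\big(1-e^{-2\pi i\theta}p^{-1/2+y_j}\big)^{-1}d\theta .$$
The conjecture of [2] describes the $2k$th moment of $\zeta$ on the critical line in terms of
$$P_k(t)=\frac{(-1)^k}{k!^2(2\pi i)^{2k}}\oint\!\cdots\!\oint A_k(z)\prod_{i,j=1}^k\zeta(1+x_i-y_j)\,\frac{\Delta(z)^2\,e^{t(X_1-Y_1)/2}}{(z_1\cdots z_{2k})^{2k}}\,dz,$$
where the integration is over small circles about $0$. The theorem below is an unconditional statement about this integral.

Set
$$a_k=A_k(0)=\prod_p(1-1/p)^{k^2}\,{}_2F_1(k,k;1;1/p),\qquad G_k=\prod_{l=0}^{k-1}\frac{l!}{(k+l)!}.$$
The letters $\alpha,\beta$ denote partitions with at most $k$ parts, padded with zeros to length $k$. We write $|\alpha|$ for the sum of the parts and $\ell(\alpha)$ for the number of nonzero parts. Let $m_\alpha(x)$ be the sum of the monomials $x^\sigma$ over the distinct rearrangements $\sigma$ of $\alpha$. Define $b_k(\alpha;\beta)$ by
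$$F(z):=\frac{A_k(z)}{a_k}\prod_{i,j=1}^k(x_i-y_j)\zeta(1+x_i-y_j)=\sum_{\alpha,\beta}b_k(\alpha;\beta)\,m_\alpha(x)m_\beta(y).$$

Let $u^{[n]}$ be the coefficient of $s^n$ in $e^{us}$, so that $u^{[n]}=0$ for $n<0$. For $\sigma,\tau\in\mathbb Z_{\ge0}^k$ define the $2k\times2k$ determinant
$$M_{u,v}(\sigma,\tau)=\det\begin{pmatrix}\big(u^{[2k+1-i-j-\sigma_i]}\big)_{1\le i\le k,\ 1\le j\le 2k}\\[3pt] \big(v^{[2k+1-i-j-\tau_i]}\big)_{1\le i\le k,\ 1\le j\le 2k}\end{pmatrix}.$$
Then $M_{1,-1}$ is the quantity $\tilde M_k$ of [3], with its prefactor $(-1)^{\sum\tau_i}$ absorbed into the last $k$ rows. As in [3], put
$$N_k(\alpha;\beta)=\frac{2^{|\alpha|+|\beta|-k^2}}{G_k}\sum_{\sigma,\tau}M_{1,-1}(\sigma,\tau),$$
where $\sigma$ and $\tau$ run over the distinct rearrangements of $\alpha$ and $\beta$.

**Theorem.**

**(a)** *We have $P_k(t)=\sum_{r=0}^{k^2}c_r(k)\,t^{k^2-r}$, where*
$$c_r(k)=a_kG_k\sum_{\substack{|\alpha|+|\beta|=r\\ \alpha\ge\beta}}2^{1-\delta_{\alpha,\beta}}\,b_k(\alpha;\beta)\,N_k(\alpha;\beta).$$
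*Here $\ge$ is the lexicographic order and $\delta$ is the Kronecker delta.*

**(b)** *For fixed $\alpha,\beta$, and for all $k$ for which it is defined, $N_k(\alpha;\beta)$ is given by an even polynomial in $k$ with rational coefficients. Its degree is at most*
$$|\alpha|+|\beta|+\ell(\alpha)+\ell(\beta)\ \le\ 2(|\alpha|+|\beta|).$$

**(c)** *Each $b_k(\alpha;\beta)$ is an explicit polynomial in $k$, the Taylor coefficients of $s\zeta(1+s)$, and the nonconstant Taylor coefficients of $\log A_k$. Each of the latter is a sum over primes $p$ of an explicit rational function of $k$, $p$, $\log p$ and finitely many values ${}_2F_1(k_1,k_2;m;1/p)$, with integers $k_1,k_2\ge k$ and $m\ge1$.*

### Earlier proofs

Parts (a), (b) and (c) are Theorems 1.2, 1.3 and 1.4 of Conrey, Farmer, Keating, Rubinstein and Snaith [3]. There (b) is stated with the bound $2(|\alpha|+|\beta|)$ and without evenness.

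The hard part is (b). The proof in [3] first restricts the rearrangements that can contribute. It reduces each surviving determinant to a $k\times k$ binomial determinant and reorders that into a factorial Schur function. It then applies a determinantal identity of Macdonald and Chen–Louck [1], and finally tracks the dependence on $k$ of each resulting factor.

Dehaye [4] gave a more conceptual proof of the counterparts of (a) and (b) in the Schur basis. He uses a lemma going back to Bump and Gamburd to reach dimensions of skew Young diagrams. Polynomiality then comes from the theory of Frobenius–Schur functions of Olshanski, Regev and Vershik [9].

These are the two proofs I know of. In related work, Hiary and Rubinstein [7] bound the same residues by combinatorial recursions. Goulden, Huynh, Rishikesh and Rubinstein [6] prove symplectic and orthogonal analogues using binomial determinants and Schur functions.

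### What is new

The contribution is the proof. We derive, directly from the residue, a recursion in which $k$ appears only as a single coefficient $k^2$. Part (b), including its refinements, follows by induction. No Schur functions, tableaux or characters are needed, and the only determinant evaluated is Vandermonde's. The recursion also computes $N_k$ without the interpolation used in [3]. Part (c) follows the plan of [3], but one geometric series replaces the repeated differentiation and Eulerian numbers. No result from the references is used.

The underlying devices are known. Lemma 1 is the classical relation defining the coinvariant algebra of the symmetric group. Lemma 3 is a loop equation, as used for matrix integrals [5, Chapter 4].

The numbers in the recursion can also be read as normalized intersection numbers on a Grassmannian, or as normalized symmetric group characters of square shape. The former satisfy Virasoro constraints (see Lim and Moreira [8]), and the latter are given by a polynomial formula of Stanley [10]. I therefore claim no novelty for the recursion as an abstract identity. Neither interpretation is needed below.

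## 2. Proof of (a)

For a power series in $z$ divided by a monomial, let $\operatorname{Res}$ denote the coefficient of $(z_1\cdots z_{2k})^{-1}$. For a power series $f$, put
$$R_{u,v}(f)=\operatorname{Res}\big(Wf\,e^{uX_1+vY_1}\big),\qquad W=\frac{\Delta(z)\Delta(x)\Delta(y)}{k!^2\,(z_1\cdots z_{2k})^{2k}}.$$
The function $F$ is holomorphic near $0$; the convergence of the Euler product is checked in Section 4. Since $\Delta(z)=(-1)^k\Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)$, the definition of $P_k$ reads
$$P_k(t)=a_k\,R_{t/2,-t/2}(F).\tag{1}$$

The Laurent polynomial $W$ is homogeneous of degree $-k^2-2k$. So if $f$ is homogeneous of degree $r$, only the terms of degree $k^2-r$ in the exponential contribute. Thus $R_{u,v}(f)=0$ for $r>k^2$, and otherwise
$$R_{tu,tv}(f)=t^{k^2-r}R_{u,v}(f).\tag{2}$$

**Lemma 1.** *For every $n\ge1$ and every power series $f$, we have $R_{u,v}(Z_nf)=0$. Consequently $R_{u,v}=R_{u-v,0}$.*

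*Proof.* The polynomial $\Delta(z)Z_n$ is antisymmetric, so each of its monomials has $2k$ distinct exponents. Their sum exceeds $0+1+\dots+(2k-1)$, so one of them is at least $2k$. This removes the pole in the corresponding variable, and the monomial contributes no residue.

For the second claim, write $e^{uX_1+vY_1}=e^{(u-v)X_1}e^{vZ_1}$ and note that $e^{vZ_1}-1$ is a multiple of $Z_1$. ∎

**Lemma 2.** *We have $R_{u,v}\big(m_\alpha(x)m_\beta(y)\big)=\sum_{\sigma,\tau}M_{u,v}(\sigma,\tau)$, summed over the distinct rearrangements of $\alpha$ and $\beta$. Moreover, $R_{1,0}(1)=G_k$.*

*Proof.* Expand $\Delta(x)\Delta(y)$ into $k!^2$ signed monomials. The rest of the integrand is antisymmetric in $x$ and in $y$, so all these terms contribute equally. We may therefore replace $\Delta(x)\Delta(y)/k!^2$ by $\prod_i x_i^{i-1}y_i^{i-1}$.

For each monomial $x^\sigma y^\tau$ of $m_\alpha(x)m_\beta(y)$, move all factors depending on $z_i$ into row $i$ of $\Delta(z)=\det(z_i^{j-1})$, and take residues row by row. For $i\le k$, entry $(i,j)$ becomes
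$$\operatorname*{Res}_{s=0}\ s^{\,i+j-2+\sigma_i-2k}e^{us}=u^{[2k+1-i-j-\sigma_i]}.$$
Entry $(k+i,j)$ is the same with $v,\tau$ in place of $u,\sigma$. This proves the first claim.

In $M_{1,0}(0,0)$, reverse the order of the first $k$ rows and that of the last $k$ rows. The two signs cancel, and the matrix becomes
$$\begin{pmatrix}B&*\\0&I\end{pmatrix},\qquad B_{ij}=\frac1{(k+i-j)!}.$$
Now $(k+i-1)!\,B_{ij}$ is the value at $n=k+i-1$ of $n(n-1)\cdots(n-j+2)$, a monic polynomial of degree $j-1$. Hence
$$\det B=\frac{\Delta(k,k+1,\dots,2k-1)}{\prod_{i=1}^k(k+i-1)!}=G_k.\qquad∎$$

Define $\langle f\rangle=R_{1,0}(f)/G_k$, so that $\langle1\rangle=1$. Since $R_{1,-1}=R_{2,0}$, Lemma 2 and (2) give
$$N_k(\alpha;\beta)=\big\langle m_\alpha(x)\,m_\beta(y)\big\rangle.\tag{3}$$
Since $R_{t/2,-t/2}=R_{t,0}$, equations (1)–(3) give
$$P_k(t)=a_kG_k\sum_{|\alpha|+|\beta|\le k^2}b_k(\alpha;\beta)\,N_k(\alpha;\beta)\,t^{k^2-|\alpha|-|\beta|}.$$

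The substitution $(x,y)\mapsto(-y,-x)$ preserves $\operatorname{Res}$, $W$ and $X_1-Y_1$, and hence $R_{1,-1}$. It also preserves $F$, as one sees by replacing $\theta$ by $-\theta$ in $J_p$. So exchanging $\alpha$ and $\beta$ multiplies both $b_k$ and $N_k$ by $(-1)^{|\alpha|+|\beta|}$. The terms $(\alpha;\beta)$ and $(\beta;\alpha)$ are therefore equal, and combining them proves (a). ∎

## 3. Proof of (b)

Let $D_n=\sum_{i=1}^{2k}z_i^{n+1}\partial_i$, where $\partial_i=\partial/\partial z_i$. This is a derivation, and $D_nX_m=mX_{m+n}$.

**Lemma 3.** *For every $n\ge0$ and every polynomial $f$,*
$$\boxed{\ \langle X_{n+1}f\rangle=\delta_{n,0}\,k^2\langle f\rangle-\langle D_nf\rangle-\sum_{a=1}^{n-1}\langle X_aX_{n-a}f\rangle.\ }\tag{4}$$

*Proof.* We have
$$\frac{D_n\Delta(x)}{\Delta(x)}=\sum_{i<j}\frac{x_j^{n+1}-x_i^{n+1}}{x_j-x_i}=\frac12\sum_{a=0}^nX_aX_{n-a}-\frac{n+1}2X_n,$$
and likewise for $\Delta(y)$ and $\Delta(z)$. The three subtracted terms add up to $(n+1)Z_n=\sum_i\partial_i(z_i^{n+1})$. The denominator of $W$ contributes $-2kZ_n$ to $D_nW/W$. Hence $\sum_i\partial_i(z_i^{n+1}W)=Q_nW$, where
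$$Q_n=\frac12\sum_{a=0}^n\big(X_aX_{n-a}+Y_aY_{n-a}+Z_aZ_{n-a}\big)-2kZ_n .$$
A derivative has no residue, so
$$0=\frac1{G_k}\operatorname{Res}\sum_i\partial_i\big(z_i^{n+1}Wfe^{X_1}\big)=\langle Q_nf\rangle+\langle D_nf\rangle+\langle X_{n+1}f\rangle .$$

For $n=0$ we have $Q_0=3k^2-4k^2=-k^2$.

For $n\ge1$, Lemma 1 lets us reduce $Q_n$ modulo $Z_1,Z_2,\dots$. The terms $a=0$ and $a=n$ together contribute $3kZ_n\equiv0$. In the other terms we use $Y_a\equiv-X_a$ for $a\ge1$. This leaves $Q_n\equiv\sum_{a=1}^{n-1}X_aX_{n-a}$. ∎

Call $X_{n_1}\cdots X_{n_l}$ a *product of type $(r,l)$* if all $n_i\ge1$ and $\sum n_i=r$. We claim that its bracket is given, for all $k\ge1$, by an even polynomial in $\mathbb Z[k]$ of degree at most $r+l$.

We use induction on $r$, starting from $\langle1\rangle=1$. Write the product as $X_{n+1}f$ and consider the three terms on the right of (4).

- The first occurs only for $n=0$. It is $k^2$ times the bracket of a product of type $(r-1,l-1)$.
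- The second involves products of type $(r-1,l-1)$.
- The third involves products of type $(r-1,l+1)$.

The coefficients in the last two terms are integers independent of $k$, so the claim follows.

Now let $l=\ell(\alpha)$. Up to a factor depending only on the nonzero parts of $\alpha$, the polynomial $m_\alpha(x)$ is the sum of $x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}$ over distinct indices $i_1,\dots,i_l$. Inclusion–exclusion over coincidences among the indices writes it as a combination of products of type $(|\alpha|,l')$ with $l'\le l$. The coefficients are rational and independent of $k$.

Expand $m_\beta(y)$ in the same way. By Lemma 1, we may replace every $Y_n$ by $-X_n$ inside the bracket in (3). Thus $N_k(\alpha;\beta)$ is a fixed rational combination of brackets of products of degree $|\alpha|+|\beta|$ with at most $\ell(\alpha)+\ell(\beta)$ factors. The claim now gives (b). ∎

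**Example.** Recursion (4) gives $\langle X_1\rangle=k^2$, $\langle X_2\rangle=0$ and $\langle X_1^2\rangle=k^2(k^2-1)$. Therefore
$$N_k(1;)=k^2,\qquad N_k(2;)=0,$$
$$N_k(1,1;)=\tfrac12\langle X_1^2-X_2\rangle=\tfrac12k^2(k^2-1),\qquad N_k(1;1)=-\langle X_1^2\rangle=-k^2(k^2-1).$$
These are the four values listed in [3].

## 4. Proof of (c)

**Convergence.** Suppose all $|z_i|\le1/8$. Expanding the integrand of $J_p$ in geometric series gives
$$J_p=1+\sum_{i,j}p^{-1-x_i+y_j}+O_k(p^{-3/2}).$$
So the local factor of $A_k$ is $1+O_k(p^{-3/2})$, uniformly in $z$. Each local factor is also positive at $z=0$. Near $0$, the sum of their logarithms therefore converges uniformly to $\log A_k$, and Taylor coefficients may be taken prime by prime.

**The coefficients $b_k$.** A given monomial involves only $x_1,\dots,x_d,y_1,\dots,y_d$, for some least $d$. To find its coefficient for any $k\ge d$, set the other variables to zero. For a series $\phi(s)$ with $\phi(0)=0$, we then have
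$$S[\phi]:=\sum_{i,j\le k}\phi(x_i-y_j)=\sum_{i,j\le d}\phi(x_i-y_j)+(k-d)\sum_{i\le d}\big(\phi(x_i)+\phi(-y_i)\big),$$
which depends linearly on $k$. By the definition of $F$,
$$F=\exp\Big(\log(A_k/a_k)+S\big[\log(s\zeta(1+s))\big]\Big).\tag{5}$$
The exponent has no constant term, so only finitely many terms of the exponential series affect a given coefficient. The same holds for the expansion of $\log(s\zeta(1+s))$ in powers of $s\zeta(1+s)-1$. Expanding (5) gives the first assertion of (c).

**The coefficients of $\log A_k$.** Put $w=e^{2\pi i\theta}p^{-1/2}$, $\xi_i=p^{-x_i}-1$ and $\eta_i=p^{y_i}-1$. Let $h_a(\xi)$ be the sum of all monomials of degree $a$ in $\xi_1,\dots,\xi_d$. Since $1-wp^{-x_i}=(1-w)\big(1-\xi_i\frac{w}{1-w}\big)$, for small $z$ we have, uniformly in $\theta$,
$$\prod_{i=1}^k(1-wp^{-x_i})^{-1}=\sum_{a\ge0}h_a(\xi)\frac{w^a}{(1-w)^{k+a}}=\sum_{a\ge0}h_a(\xi)\sum_{n\ge a}\binom{k+n-1}{n-a}w^n .$$
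Multiply by the corresponding series in $\eta$ and $\bar w$, and integrate over $\theta$. This gives $J_p=\sum_{a,b\ge0}H_{ab}\,h_a(\xi)h_b(\eta)$, where $H_{ab}=H_{ba}$ and, for $a\ge b$,
$$\begin{aligned}H_{ab}&=\sum_{n\ge a}\binom{k+n-1}{n-a}\binom{k+n-1}{n-b}p^{-n}\\ &=p^{-a}\binom{k+a-1}{a-b}\,{}_2F_1(k+a,\,k+a;\,a-b+1;\,1/p).\end{aligned}\tag{6}$$
The second equality holds because the ratio of consecutive terms of the sum is $(k+n)^2/\big(p(n-a+1)(n-b+1)\big)$. In particular $J_p(0)=H_{00}={}_2F_1(k,k;1;1/p)$, which confirms the product for $a_k$ in Section 1. We conclude that
$$\log\frac{A_k}{a_k}=\sum_p\Bigg(S\Big[\log\frac{p-p^{-s}}{p-1}\Big]+\log\Big(1+\sum_{a+b\ge1}\frac{H_{ab}}{H_{00}}\,h_a(\xi)h_b(\eta)\Big)\Bigg).\tag{7}$$

The series $h_a(\xi)h_b(\eta)$ has no terms of degree below $a+b$, and its coefficients are polynomials in $\log p$ that do not depend on $k$. So each Taylor coefficient of the summand in (7) is a fixed polynomial in $k$, $1/(p-1)$, $\log p$ and finitely many ratios $H_{ab}/H_{00}$. By (6), it has the form stated in (c), and one may even take $k_1=k_2$. ∎
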